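# Bipolarons without a threshold in the two-dimensional Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

**Impurities in a Bose gas attract each other by deforming the gas, and approximate theories predict that on a square lattice they form a bipolaron when the impurity-boson coupling $U_{BI}$ is strong enough. Here, we treat the full Bose-Hubbard Hamiltonian and prove that bosonic impurities have no such threshold. Any fixed number of them bind for every non-zero $U_{BI}$ of either sign, at every positive filling and every finite boson-boson repulsion $U_B>0$. This includes the superfluid, the Mott insulator and the transition between them. In units of the boson hopping, the binding energy is at least $\exp(-C/U_{BI}^4)$ and the probability of large separations decays exponentially, both uniformly in the system size. For strong attraction, we also prove that two identical fermionic impurities form a $p$-wave bipolaron, bound by at least $2|U_{BI}|/U_B$ to leading order.**

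## 1 Introduction

Since the work of Landau and Pekar [1], the polaron has been the standard example of a particle dressed by its environment. Two polarons can lower their energy by sharing a dressing cloud, and may then form a bound state called a bipolaron. The observation of polarons in atomic Bose-Einstein condensates [2] has brought this problem to a setting with a known Hamiltonian and tunable couplings, where bipolarons have been predicted [3].

For a two-dimensional (2D) optical lattice, Ding, Domínguez-Castro, Julku, Camacho-Guardian and Bruun [4] derived a Schrödinger equation for two polarons. They used Bogoliubov theory and the ladder approximation, and neglected retardation. In a weakly interacting condensate they found an $s$-wave bipolaron for sufficiently strong impurity-boson attraction, followed by a $p$-wave doublet. They asked whether more than two bosonic impurities bind, and what happens towards the Mott phase.

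Related bound states have since been obtained from the interaction mediated by the collective modes of 2D hard-core bosons [5]. Single impurities in the 2D Bose-Hubbard model have been followed across the Mott transition, also by quantum Monte Carlo [6], and pairs have been studied numerically in one dimension [7]. Rigorous binding and non-binding results exist for the Fröhlich model, whose medium is a free field [8]. We know of no proof that bipolarons exist in the 2D Bose-Hubbard model in the thermodynamic limit. An arbitrarily weak attractive potential binds in 2D [9], but this does not settle the matter. The mediated interaction is retarded, and there is no controlled quasiparticle description of the bath at general parameters.

Here, we prove for the exact ground state energies $E_N$ with $N$ bosonic impurities that
$$2E_1-E_0-E_2\ \ge\ t_B\exp\!\big[-C\,(t_B/U_{BI})^4\big],$$
where $t_B$ is the boson hopping and $C$ does not depend on the system size. Nothing is assumed about the phase of the bath. We also show that the impurities stay together in space and that clusters of every size are bound, which answers both questions of Ref. [4] as far as existence is concerned. Finally, we establish the fermionic $p$-wave bipolaron at strong coupling.

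The proof draws on ideas from probability theory. In imaginary time an impurity is a random walk in a fluctuating potential, and binding corresponds to intermittency in the parabolic Anderson model [10]. Two-dimensionality alone does not guarantee intermittency, which fails when the potential is a symmetric exclusion process [11]. We adapt the change-of-measure method for 2D directed polymers in independent disorder [12], which is related to the detection of a hidden path in noise [13]. Our new ingredient is a construction of exactly independent variables from the world lines of the interacting bosons, which an impurity can bias in only one direction.

## 2 System

We place $N_B$ bosons on a periodic $L\times L$ square lattice, with filling $0<n_-\le N_B/L^2\le n_+$. We set $t_B=1$ and write $g=U_{BI}$. Up to constants proportional to the particle numbers, the Hamiltonian of Ref. [4] with $N$ impurities is
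$$H_N=H_B+\sum_{a=1}^N\big(-t_I\Delta_a+g\,n_{x_a}\big)+U_I\sum_{a<b}\delta_{x_a,x_b},\tag{1}$$
$$H_B=\sum_{\text{bonds }zw}(b_z-b_w)^\dagger(b_z-b_w)+\frac{U_B}{2}\sum_z n_z(n_z-1).\tag{2}$$
Here $n_z=b_z^\dagger b_z$, $\Delta_a$ is the lattice Laplacian in the position $x_a$ of impurity $a$, and $t_I,U_B>0$. We write $x=(x_1,\dots,x_N)$, and $\nu_z$ for the number of impurities on site $z$. Distances are measured in the maximum norm.

In the basis of occupation numbers and impurity positions, the off-diagonal elements of $H_N$ are non-positive and connect all configurations. By the Perron-Frobenius theorem, the ground state is unique and positive. It is therefore symmetric under exchange, has zero momentum, and has $s$-wave symmetry. In particular, $E_N$ is unchanged if the impurities, or the bath bosons, are treated as distinguishable.

We also need $M\le N$ impurities confined to $\Omega=\Omega_1\times\dots\times\Omega_M$. The set $\Omega_1$ is an $\ell\times\ell$ square with $\ell+2N<L$, and every other $\Omega_a$ is such a square or the whole lattice. Let $H^\Omega$ be $H_M$ projected onto $x\in\Omega$, with ground state energy $E^\Omega$.

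Unless stated otherwise, $U_I\le0$ and $0<|g|\le g_0$, with $g_0$ arbitrary. Constants may depend on $N,t_I,U_B,n_\pm,g_0$, but not on $L,\ell,\Omega,g$ or $U_I$.

We use the standard localisation identity repeatedly. Let $\Phi_x$ be the component of a state $\Phi$ at impurity configuration $x$, and let $F(x)$ be a real scalar or vector. Expanding the impurity hopping gives
$$\langle F\Phi|H|F\Phi\rangle=\mathrm{Re}\,\langle |F|^2\Phi|H|\Phi\rangle+\frac{t_I}{2}\sum_{x\sim x'}|F(x)-F(x')|^2\,\mathrm{Re}\langle\Phi_x|\Phi_{x'}\rangle,\tag{3}$$
where the sum is over ordered pairs related by one hop.

For a function on $\mathbb Z^2$, let $\mathcal D(f)=\sum_{\text{bonds }yy'}[f(y)-f(y')]^2$. A translation by $k$ lattice steps changes $f$ by at most $k^2\mathcal D(f)$ in squared norm. The normalised lowest Dirichlet mode $\chi_\ell$ of an $\ell\times\ell$ square obeys
$$\chi_\ell^2\le\frac4{\ell^2},\qquad \mathcal D(\chi_\ell)=4\Big(1-\cos\frac{\pi}{\ell+1}\Big)\le\frac{20}{\ell^2}.\tag{4}$$

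## 3 Polarons

We first bound the boson density around an impurity. We then show that the impurity leaves an imprint on the boson world lines.

### 3.1 Spatial impurity-boson correlations

A *selector* is a rule assigning a site $z(x)$ to each impurity configuration. For a selector, $n_z$ means $n_{z(x)}$.

One selector has a special role. Starting from $x_1$, move in the direction $e_1$ as long as the next site holds an impurity, and call the final site $z_*(x)$. Then $z_*$ holds an impurity and $z_*+e_1$ does not. Both sites lie within distance $N$ of $x_1$, and one impurity hop moves $z_*$ by at most $N$ steps.

**Lemma 1.** *There are constants $m_0,K,L_0$ and $p>0$ such that, for $L\ge L_0$, the ground state $\Psi$ of $H^\Omega$ has the following properties.*

*(i) Every selector satisfies $\langle n_z^2\rangle\le m_0^2$.*

*(ii) With probability at least $2p$, each of the sites $z_*$ and $z_*+e_1$ holds between $1$ and $K$ bosons.*

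The proof is given in App. A. It uses $U_B>0$ to exclude both a collapse of the bosons onto an attractive impurity and an unbounded empty bubble around a repulsive one.

Identify the sites within distance $N$ of $\Omega_1$ with a square in $\mathbb Z^2$. Tile $\mathbb Z^2$ by the *dimers* $\{(2y_1+\iota,y_2),(2y_1+\iota+1,y_2)\}$, labelled by $y\in\mathbb Z^2$, where $\iota\in\{0,1\}$. A dimer is *monitored* if it lies in this square. Let $\beta(x)$ be the label of the dimer containing $z_*(x)$.

We call a configuration *good* if the event in (ii) occurs and $z_*$ is the left site of its dimer. We choose $\iota$ so that good configurations have probability at least $p$ in $\Psi$.

### 3.2 World lines

Let $|1\rangle$ be the sum of all basis states. The Dyson series writes $\langle1|e^{-TH^\Omega}|1\rangle$ as a sum over paths $\sigma(\tau)$, $0\le\tau\le T$, with positive weights. Each jump contributes $|H_{\sigma\sigma'}|d\tau$, and the diagonal contributes $\exp(-\int H_{\sigma\sigma}d\tau)$.

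For $U_I=0$ the impurities are independent once the boson history is fixed. Inserting a function $W$ of the boson history therefore gives
$$\mathcal Z^\Omega[W]=\int d\mathcal M\;W\prod_{a=1}^M Z_{\Omega_a}.\tag{5}$$
Here $\mathcal M$ is the positive path measure of $H_B$, and $Z_S$ is the total weight of one-impurity paths that stay in $S$, in the potential $g\,n_z(\tau)$. We have $0\le Z_S\le Z$, where $Z$ refers to the whole lattice.

Equation (5) also holds for $U_I<0$. In that case we include independent Brownian motions $B_z$ in $\mathcal M$, and multiply the weight of an impurity path $X$ by $\exp[\sqrt{|U_I|}\int dB_{X(\tau)}(\tau)-|U_I|T/2]$. The Gaussian average reproduces the last term of Eq. (1).

### 3.3 The imprint of an impurity

Divide time into $J$ slots of length $\delta$, so that $T=J\delta$. We fix the constant $\delta$ so small that
$$U_BK\delta\le\tfrac12,\quad Ng_0\delta\le\tfrac12,\quad eK(K+1)\delta^2\le1,\quad 2N^3t_I\delta\le1,\quad(4Nt_I+14m_0)\delta\le\tfrac p2.\tag{6}$$

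A *cell* $c$ consists of a monitored dimer $(z,w)$ and a slot. It is *open* if $1\le n_z,n_w\le K$ at the start of the slot, and the boson hops touching $z$ or $w$ during the slot are of one of three types:

- Type $0$: there are none.
- Type $+$: there are exactly two, $z\to w$ at time $\tau$ and $w\to z$ at time $\tau'>\tau$.
- Type $-$: the same with $z$ and $w$ exchanged.

Relative to type $0$, type $\pm$ has the weight $\omega_\pm e^{\mp\varphi}d\tau\,d\tau'$, where
$$\omega_+=n_z(n_w+1)\,e^{-U_B(n_w-n_z+1)(\tau'-\tau)},\qquad\varphi=g\int_\tau^{\tau'}(\nu_w-\nu_z)\,d\tau'',\tag{7}$$
and $\omega_-$ follows from $\omega_+$ by exchanging $z$ and $w$. By Eq. (6), $1\le\omega_\pm\le\sqrt e\,K(K+1)$ and $|\varphi|\le1/2$.

Define $S_c=1/\omega_\pm$ for an open cell of type $\pm$, $S_c=-\delta^2$ for an open cell of type $0$, and $S_c=0$ otherwise. Then $|S_c|\le1$, and $S_c$ depends on the boson history only. Given that history, we toss independent *coins* $\epsilon_c=\pm1$ with means $S_c$, and include them in $\mathcal M$.

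The *reduced history* is the boson history with the hops in all open cells erased.

**Lemma 2.** *Fix the reduced history and the paths of any number, from $0$ to $N$, of impurities. The coins are then independent, and their means $h_c$ are non-negative. If no impurity visits the cell $c$, then $h_c=0$. If $c$ is open and $\nu_w-\nu_z$ is a non-zero constant during its slot, then*
$$h_c\ge s:=g^2\delta^4/24.\tag{8}$$

*Proof.* Erasing the hops in an open cell changes no occupation outside the cell and no hop touching another dimer. The set of open cells is thus determined by the reduced history. All histories with a given reduction arise by choosing a type and hopping times freely in each open cell.

The interactions are on-site and no other hop touches an open cell. The weight therefore factorises into the relative weights (7), which proves independence.

If $c$ is not open, $h_c=0$. If it is open, we use $\iint_{\tau<\tau'}d\tau\,d\tau'=\delta^2/2$ to find
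$$h_c=\frac{\iint_{\tau<\tau'}\big(e^{-\varphi}+e^{\varphi}-2\big)\,d\tau\,d\tau'}{1+\iint_{\tau<\tau'}\big(\omega_+e^{-\varphi}+\omega_-e^{\varphi}\big)\,d\tau\,d\tau'}.\tag{9}$$
This is non-negative and vanishes for $\varphi=0$. The denominator is at most $2$ by Eq. (6). In the last case of the lemma, $e^{-\varphi}+e^{\varphi}-2\ge\varphi^2\ge g^2(\tau'-\tau)^2$, so the numerator is at least $g^2\delta^4/12$. ∎

In the absence of nearby impurities, the coins are thus exactly fair and independent, however strongly correlated the bath is.

## 4 Mediated interaction and an auxiliary two-body problem

To follow the trail of biased coins, we introduce a fictitious particle, which we call the probe. It performs a continuous-time random walk $Y(\tau)$ on the dimer labels $\mathbb Z^2$, with rate $1/\delta$ to each neighbour. Its initial distribution is fixed and everywhere positive. Define
$$W=\mathbb E_Y\prod_{k=1}^J\big(1+\lambda\,\epsilon_{(Y(k\delta),k)}\big)\ \ge0,\tag{10}$$
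with $\epsilon=0$ on dimers that are not monitored. We choose
$$\lambda=\frac{sp}{512\,e^4N},\qquad\kappa=\frac{\lambda sp}{2e^4},\qquad\theta=\frac{\kappa}{32}\,e^{-64/\kappa}.\tag{11}$$
All three numbers are below $1/2$, and $\kappa$ is a constant times $g^4$.

Averaging over the coins generates a contact attraction of strength $\kappa$ between the probe and an impurity. Between two probes it generates the much weaker attraction $\lambda^2$. The next two lemmas compare the resulting binding energies.

### 4.1 Probe-polaron interaction

**Lemma 3.** *For even $J$, and with $c_L>0$ independent of $J$,*
$$\mathcal Z^\Omega[W]\ge c_L\,e^{2\theta J}e^{-TE^\Omega}.\tag{12}$$

*Proof.* Call a slot *marked* if it starts in a good configuration, no impurity hops during it, and no boson hop touches the dimer $\beta(x)$. Let $I_k=1$ if slot $k$ is marked and the probe stays at $\beta(x)$ throughout it, and let $I_k=0$ otherwise. Lemma 2 allows us to replace each coin in Eq. (10) by its mean, and then to bound the $k$th factor from below by $1+\lambda sI_k$.

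Let $G=H^\Omega-E^\Omega-\delta^{-1}\Delta_y$ act on the system together with the probe position $y$. Let $P$ be the part of the kernel of $e^{-\delta G}$ that comes from paths with $I_1=1$. This condition is invariant under time reversal, so $\mathcal T=e^{-\delta G}+\lambda sP$ is bounded and symmetric, with non-negative entries. For any finitely supported $\Phi\ge0$ and even $J$, the spectral theorem and Jensen's inequality give
$$e^{TE^\Omega}\mathcal Z^\Omega[W]\ \ge\ c_L\frac{\langle\Phi|\mathcal T^J|\Phi\rangle}{\|\Phi\|^2}\ \ge\ c_L\left(\frac{\langle\Phi|\mathcal T|\Phi\rangle}{\|\Phi\|^2}\right)^J.\tag{13}$$

We take
$$\Phi=\Psi\,f\big(y-\beta(x)\big),\qquad f(y)=\max\Big\{0,\,1-\frac{\ln(1+|y|)}{\ln\rho}\Big\},\qquad\ln\rho=\frac{32}{\kappa}.$$
Then $\|\Phi\|^2=\|f\|^2\le4\rho^2$. There are $4(2k+1)$ bonds between the shells $|y|=k$ and $|y|=k+1$. Across them $f$ drops by at most $1/[(k+1)\ln\rho]$, and the drops between successive shells sum to $1$. Hence $\mathcal D(f)\le8/\ln\rho=\kappa/4$.

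Apply Eq. (3) with the vector $F(x)=f(\cdot-\beta(x))$. One hop moves $\beta$ by at most $N$ steps, and $\sum_{x\sim x'}\langle\Psi_x|\Psi_{x'}\rangle\le4N$. Adding the kinetic energy of the probe gives
$$\delta\langle\Phi|G|\Phi\rangle\le(1+2N^3t_I\delta)\,\mathcal D(f)\le\kappa/2.\tag{14}$$

Next, $f(0)=1$ and the probe stays in place for one slot with probability $e^{-4}$. Therefore $\langle\Phi|P|\Phi\rangle=e^{-4}Q(\text{marked})$. Here $Q$ is the stationary Markov process with distribution $\Psi^2$ in which jumps $\sigma\to\sigma'$ occur with mean frequency $\Psi(\sigma)|H_{\sigma\sigma'}|\Psi(\sigma')$.

Under $Q$, impurity hops have total frequency at most $4Nt_I$. Seven bonds touch the dimer $\beta(x)$, and by Lemma 1(i) each of their two directions has frequency $\langle b_u^\dagger b_v\rangle\le m_0$. A slot that starts in a good configuration is marked unless one of these jumps occurs. Equation (6) gives $Q(\text{marked})\ge p/2$, so that $\lambda s\langle\Phi|P|\Phi\rangle\ge\kappa$.

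Using $e^{-\delta G}\ge1-\delta G$, we conclude that
$$\frac{\langle\Phi|\mathcal T|\Phi\rangle}{\|\Phi\|^2}\ge1+\frac{\kappa}{8\rho^2}=1+4\theta\ge e^{2\theta}.\qquad∎$$

### 4.2 Probe-probe interaction

Let $\|W\|_N$ be the $L^N$ norm of $W$ for independent fair coins.

**Lemma 4.** *For $N\ge2$, $\|W\|_N^2\le2e^{\theta J}$.*

*Proof.* Bonami's inequality [14] states that a multilinear polynomial $W=\sum_A w_A\prod_{c\in A}\epsilon_c$ in independent fair signs obeys $\|W\|_N^2\le\sum_A(N-1)^{|A|}w_A^2$. In our case the right side is the second moment of Eq. (10) with $\lambda$ replaced by $\lambda\sqrt{N-1}$. With two independent probes $Y,Y'$, this gives
$$\|W\|_N^2\le\mathbb E\prod_{k=1}^J\big(1+N\lambda^2\,\mathbf 1[Y(k\delta)=Y'(k\delta)]\big).\tag{15}$$

From any initial positions, the probes coincide after $u$ slots with probability at most
$$\Big(\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{-4u(1-\cos q)}\Big)^2\le\frac{\pi}{32u}\le\frac1u,$$
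where we used $1-\cos q\ge2q^2/\pi^2$. Expand the product in Eq. (15). The gaps $u_1,\dots,u_j$ between successive selected slots sum to at most $J$, so $1\le e^{\theta J}\prod_i e^{-\theta u_i}$. The Markov property then yields
$$\|W\|_N^2\le e^{\theta J}\sum_{j\ge0}\Big(N\lambda^2\sum_{u\ge1}\frac{e^{-\theta u}}{u}\Big)^j.$$
The sum over $u$ is $-\ln(1-e^{-\theta})\le\ln(2/\theta)\le128/\kappa$. By Eq. (11), $128N\lambda^2/\kappa=1/2$, so the geometric series is at most $2$. ∎

## 5 Bipolarons

### 5.1 Bosonic impurities at arbitrary coupling

We can now prove the main result.

**Theorem 1.** *Fix $N\ge2$ and positive $t_I,U_B,n_\pm,g_0$. There is a constant $C$ such that the following holds for $0<|g|\le g_0$, with $R=\exp(C/g^4)$, for all $L\ge R$ and all $U_I\le1/R$.*

*(a) The energy per impurity decreases strictly:*
$$\frac{E_{N-1}-E_0}{N-1}-\frac{E_N-E_0}{N}\ge\frac1R.$$
*In particular, $2E_1-E_0-E_2\ge2/R$ for $N=2$.*

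*(b) Every normalised state supported on $|x_1-x_2|\ge R$ has energy at least $E_N+1/R$.*

*(c) In the ground state, $\mathrm{Prob}(|x_1-x_2|\ge d)\le11\,e^{-d/R}$ for all $d$.*

Part (a) is the usual binding criterion. Applied to $2,\dots,N$ impurities, it shows that the cluster lies below every partition into smaller clusters. Parts (b) and (c) show that the binding is spatial, without assuming that the energies of distant polarons add.

*Proof.* Take $U_I\le0$ first. Put
$$\gamma=\frac{\theta}{2\delta},\qquad\ell=\Big\lceil\sqrt{40t_I/\gamma}\,\Big\rceil,\qquad D=2\ell+N.$$

*Separated impurities.* Let $M=N$, and let $\Omega_1,\Omega_2$ be squares at distance larger than $N$. Hölder's inequality applied to Eq. (5) gives
$$\mathcal Z^\Omega[W]\le\Big(\int d\mathcal M\,W^NZ_{\Omega_2}^N\Big)^{1/N}\Big(\int d\mathcal M\,Z^N\Big)^{(N-1)/N}.\tag{16}$$
The first integral describes $N$ impurities that are all confined to $\Omega_2$. They never visit a monitored dimer, so the coins are fair by Lemma 2, and the integral equals $\|W\|_N^N\int d\mathcal M\,Z_{\Omega_2}^N$. Hence
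$$\mathcal Z^\Omega[W]\le\|W\|_N\,\langle1|e^{-TH_N}|1\rangle\le\|W\|_N\,\langle1|1\rangle\,e^{-TE_N}.$$
We insert Lemmas 3 and 4 and let $J\to\infty$ at fixed $L$. The prefactors drop out, leaving
$$E^\Omega\ge E_N+\frac{3\theta}{2\delta}\ge E_N+2\gamma.\tag{17}$$

Now let $\Phi$ be normalised and supported on $|x_1-x_2|\ge D$. Use Eq. (3) with the unit vector $F(x)$ whose components are $\chi_\ell(x_1-v)\chi_\ell(x_2-v')$, where $v,v'$ run over all sites. A hop of impurity 1 or 2 gives $|F(x)-F(x')|^2=\mathcal D(\chi_\ell)/2$. The last term of Eq. (3) is therefore at most $2t_I\mathcal D(\chi_\ell)\le\gamma$.

Each non-zero component of $F\Phi$ has impurities 1 and 2 in squares at distance larger than $N$. Equation (17) thus gives
$$\langle\Phi|H_N|\Phi\rangle\ge E_N+\gamma.\tag{18}$$

*Energy per impurity.* Let $M=N-1$ and confine only impurity 1. By Hölder's inequality,
$$\mathcal Z^\Omega[W]\le\int d\mathcal M\,WZ^{N-1}\le\Big(\int d\mathcal M\,W^N\Big)^{1/N}\Big(\int d\mathcal M\,Z^N\Big)^{(N-1)/N}.$$
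The first factor contains no impurity, so $\int d\mathcal M\,W^N=\|W\|_N^N\langle1|e^{-TH_B}|1\rangle$. As before, we find $E^\Omega\ge[E_0+(N-1)E_N]/N+2\gamma$. Localising impurity 1 in the ground state of $H_{N-1}$ by Eq. (3) costs at most $\gamma$. Therefore
$$E_{N-1}-E_0\ge\frac{N-1}{N}(E_N-E_0)+\gamma.\tag{19}$$

*Weak direct repulsion.* Raising $U_I$ from $0$ to at most $\gamma/N^2$ lowers no energy and raises $E_N$ by at most $\gamma/2$. Equations (18) and (19) thus hold for all $U_I\le\gamma/N^2$, with $\gamma$ replaced by $\gamma'=\gamma/2$.

*Exponential decay.* We follow Agmon's method [15]. Let $\Psi_N$ be the ground state. Define $\alpha$ and $F$ by
$$e^\alpha-1=\sqrt{\gamma'/(16t_I)},\qquad1+F=\exp\big(\alpha\max\{0,|x_1-x_2|-D\}\big).$$
Only eight hops can change $F$, each by at most $(e^\alpha-1)(1+F)$. Equations (18) and (3) give
$$\gamma'\|F\Psi_N\|^2\le\langle F\Psi_N|H_N-E_N|F\Psi_N\rangle\le\frac{\gamma'}4\|(1+F)\Psi_N\|^2.$$
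It follows that $\|(1+F)\Psi_N\|\le2$. For $d\ge D$ we obtain $\mathrm{Prob}(|x_1-x_2|\ge d)\le4e^{-2\alpha(d-D)}$.

Finally, $\kappa$ is a constant times $g^4$ and $|g|\le g_0$. For large enough $C$, the number $R=\exp(C/g^4)$ therefore exceeds $L_0$, $D+N$, $1/\alpha$ and $2N^2/\gamma$. This gives (a), (b) and (c). ∎

### 5.2 Strong attraction and fermionic impurities

Fermionic impurities do not have positive path weights, so Theorem 1 does not apply to them. For strong attraction a direct argument covers both statistics. Let $E_p$ be the lowest energy of two identical fermionic impurities at zero total momentum in the two-dimensional ($p$-wave) representation E of $C_{4v}$.

**Theorem 2.** *Fix positive $t_I,U_B,n_\pm$, and let $U_I=0$. There are constants $C,g_1>0$ such that the following holds for every $g\le-g_1$ and all sufficiently large $L$.*

*(a) Every normalised state of two bosonic impurities supported on $x_1\ne x_2$ has energy at least*
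$$E_2+g^2/U_B-C|g|.$$

*(b) Every normalised state of two fermionic impurities in which they are not nearest neighbours has energy at least*
$$E_p+2|g|/U_B-C|g|^{2/3}.$$

The proof is given in App. B. Each impurity collects about $|g|/U_B$ bosons. Bosonic impurities gain energy by merging these clouds. Fermionic impurities cannot share a site, but on neighbouring sites their clouds gain tunnelling energy.

Let $\Pi$ project onto the configurations specified in (a) or (b), and let $\Gamma$ be the corresponding gap. Applying $\Pi$ to the eigenvalue equation at energy $E_2$ or $E_p$ gives $\|\Pi\Psi\|\le8t_I/\Gamma$. With probability tending to one as $g\to-\infty$, the bosonic pair therefore occupies one site and the $p$-wave pair occupies one bond.

## 6 Conclusions and Outlook

We proved that bosonic impurities in the 2D Bose-Hubbard model form bipolarons and larger clusters at every non-zero coupling, in every phase of the bath. Without direct repulsion, an apparent onset of $s$-wave binding at finite coupling must therefore come from an approximation, a finite system, or limited resolution. The exponential tail in Theorem 1 concerns the distribution of impurity separations, which a quantum gas microscope measures directly. We also confirmed the $p$-wave bipolaron of Ref. [4] for the full Hamiltonian at strong attraction.

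The bounds on the binding energy are one-sided, and the constant $C$ in Theorem 1 is too large for quantitative predictions. In a condensate, the perturbative interaction of Ref. [4] combined with 2D weak binding [9] suggests the larger value $\exp(-\mathrm{const}/g^2)$, which we have not proved. Other open problems are the location of the $p$-wave threshold and the largest direct repulsion that a bipolaron can withstand. Hard-core bosons would need a different construction from the one in Sec. 3.3.

## A Boson density near an impurity

Here we prove Lemma 1. Expectation values refer to the positive ground state $\Psi$ of $H=H^\Omega$.

*Upper bound.* Let $E'$ be the ground state energy with $N_B-1$ bosons. Adding a distinguishable boson in the uniform orbital shows that
$$E^\Omega-E'\le\mu:=U_Bn_++N|g|/L^2.$$
Let $m$ be the maximum of $\langle n_z\rangle$ over all selectors. For a selector $z$, put $B=b_{z(x)}$. The variational principle gives
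$$0\le\langle B\Psi|H-E'|B\Psi\rangle\le\mu\langle n_z\rangle+\langle B\Psi|[H,B]\Psi\rangle.$$

The terms of $H$ that are diagonal in $x$ contribute $\sum_{w\sim z}b_w-(4+U_Bn_z+g\nu_z)b_z$ to the commutator. Each neighbour $w$ is again a selector, so $\langle b_z^\dagger b_w\rangle\le\sqrt{m\langle n_z\rangle}$.

The impurity hopping is $-t_IA$, where $A$ is a sum of at most $4N$ shifts of $x$. It contributes $t_I(BA-AB)$. We may drop $-AB$, because $\Psi$, $A$ and $B$ have non-negative entries. A shifted selector is a selector, so $\|BA\Psi\|\le4N\sqrt m$. Altogether,
$$U_B\langle n_z(n_z-1)\rangle\le\mu\langle n_z\rangle+|g|\langle\nu_zn_z\rangle+(4+4Nt_I)\sqrt{m\langle n_z\rangle}.\tag{20}$$
Hence $\langle n_z^2\rangle\le m_0m$, with $m_0=1+n_++(2Ng_0+4+4Nt_I)/U_B$. The maximising selector gives $m^2\le m_0m$, which proves (i).

*Energy per boson.* We claim that $E_0\ge e_*N_B$ for large $L$, with a constant $e_*>0$. Fix an integer $\ell_0$ with $\ell_0^2\ge2/n_-$. Cut the lattice into rectangles with sides between $\ell_0$ and $2\ell_0$, and drop the non-negative bond terms between them.

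Let $e_2$ be the least two-boson energy among these finitely many shapes. It is positive, because only the constant wave function has zero kinetic energy, and its interaction energy is positive. For $k\ge2$ bosons in a rectangle, the Hamiltonian is at least $1/(k-1)$ times the sum of the two-boson Hamiltonians over all pairs. Its energy is thus at least $ke_2/2$. At most $L^2/\ell_0^2\le N_B/2$ bosons are alone in their rectangle, so we may take $e_*=e_2/4$.

*Lower bound.* Treat the bosons as distinguishable. By symmetry and $U_B>0$, the terms of $H$ involving the last boson have expectation at least $\langle H_B+g\sum_an_{x_a}\rangle/N_B$.

Trace out this boson and replace it by one in the orbital $F(x)=\chi_r(\cdot-z_*(x))$. The support $\Lambda(x)$ of this orbital is an $r\times r$ square, which we position to contain $z_*$ and $z_*+e_1$. By Eq. (3), the impurity kinetic energy rises by at most $2N^3t_I\mathcal D(\chi_r)$. The new state has energy at least $E^\Omega$, so
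$$\frac{\langle H_B+g\sum_an_{x_a}\rangle}{N_B}\le(1+2N^3t_I)\mathcal D(\chi_r)+\sum_v\chi_r(v)^2\,\langle U_Bn_{z_*+v}+g\nu_{z_*+v}\rangle.\tag{21}$$

The left side is at least $e_*-Ng_0m_0/N_B$, which exceeds $e_*/2$ for large $L$. By Eq. (4), the number $n_\Lambda$ of bosons in $\Lambda(x)$ then obeys
$$4U_B\langle n_\Lambda\rangle\ge e_*r^2/2-20(1+2N^3t_I)-4Ng_0.$$
Fix $r\ge2$ so large that this gives $\langle n_\Lambda\rangle\ge2$. By (i), $\langle n_\Lambda^2\rangle\le r^4m_0^2$. For $K=\lceil2r^4m_0^2\rceil$,
$$2\le\langle n_\Lambda\rangle\le1+K\,\mathrm{Prob}(2\le n_\Lambda\le K)+\tfrac12.$$

A *pattern* $\pi$ is a list of the occupations in $\Lambda(x)$, in coordinates relative to $z_*$. Let $q(\pi)$ be its probability. By the last inequality, some pattern with between $2$ and $K$ bosons has
$$q(\pi)\ge\frac{1}{2K(K+1)^{r^2}}.\tag{22}$$

*Moving two bosons to the impurity.* Let $\pi$ have at most $K$ bosons, and let $\pi'$ arise from it by one hop inside $\Lambda$. Let $O=|\pi'\rangle\langle\pi|$ act on the bosons in $\Lambda(x)$.

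Write $H=H_d-V-V'$. Here $H_d$ is diagonal, $V$ contains the impurity hops and the boson hops touching $\Lambda(x)$, and $V'$ contains the other boson hops. Since $V'$ commutes with $O$, the identity $\langle[H,O]\rangle=0$ reads
$$\langle VO\rangle=\langle OV\rangle+\langle[H_d,O]\rangle.$$
All contributions to the left side are non-negative. The hop from $\pi'$ back to $\pi$ has amplitude at least $1$, so it contributes at least $q(\pi)$. On the right side we use $\|O^\dagger\Psi\|^2=q(\pi')$ and the Cauchy-Schwarz inequality. This gives
$$q(\pi)\le\sqrt{q(\pi')}\,\big(\|V\Psi\|+U_BK+Ng_0\big).$$
By (i), $\|b_u^\dagger b_v\Psi\|^2=\langle(n_u+1)n_v\rangle\le2m_0^2$, so $\|V\Psi\|$ is bounded by a constant. Therefore $q(\pi')\ge c\,q(\pi)^2$ with a constant $c>0$.

Starting from the pattern in Eq. (22), at most $4r$ hops bring one boson to $z_*$ and another to $z_*+e_1$. The final pattern has probability bounded below by a positive constant, which we call $2p$. This proves (ii). ∎

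## B Strong attraction

Here we prove Theorem 2. The symbol $C$ denotes constants independent of $g$ and $L$. Let $\mathcal E(x,y)$ be the ground state energy of $H_B+g(n_x+n_y)$ for static impurities on the sites $x$ and $y$, and let $\Phi_{xy}$ be its normalised positive ground state.

*Occupations.* Let $x\ne y$. The derivations of Eqs. (20) and (21) apply to $\Phi_{xy}$, with $t_I=0$ and $\nu_z\le1$. For $L^2\ge|g|$ the constant $\mu$ is bounded, and Eq. (20) gives
$$\langle n_z^2\rangle\le(|g|/U_B+C)^2\quad\text{for all }z.\tag{23}$$
On a site without an impurity, the same equation gives $U_B\langle n_z\rangle^2\le C\langle n_z\rangle+C\sqrt{|g|\langle n_z\rangle}$, so
$$\langle n_z\rangle\le C|g|^{1/3}\quad\text{for }z\ne x,y.\tag{24}$$
In Eq. (21) we take the one-site orbital at $x$ or $y$, for which $\mathcal D=4$. The left side is at least $-1$ for large $L$, so
$$\langle n_x\rangle,\ \langle n_y\rangle\ge(|g|-5)/U_B.\tag{25}$$

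*Bosonic impurities.* In the state $\Phi_{xy}$, measure $n_x$ and $n_y$, and move the impurity and all bosons from $y$ to $x$. In the resulting mixed state, the hopping terms touching $x$ or $y$ have zero mean. This costs at most $C|g|$ by Eq. (23), and the other hopping terms are unaffected. The on-site energy changes by $\langle U_Bn_xn_y-|g|(n_x+n_y)\rangle$. Equations (23) and (25) give
$$\mathcal E(x,x)\le\mathcal E(x,y)-g^2/U_B+C|g|.$$
Localised impurities are a trial state for $H_2$, so $E_2\le\mathcal E(x,x)+8t_I$. Since $-\Delta_a\ge0$, a state supported on $x_1\ne x_2$ has energy at least $\min_{x\ne y}\mathcal E(x,y)$. This proves (a).

*Fermionic impurities.* Let $x\ne y$ be sites that are not nearest neighbours, and let $w$ be a nearest neighbour of $x$. Measure $n_x,n_y,n_w$ in $\Phi_{xy}$. Move the bosons from $w$ to $y$ and the impurity from $y$ to $w$. Place the $k=n_x+n_y$ bosons of the two clouds on $(x,w)$, in the uniform superposition of the states $|j,k-j\rangle$ with $|j-k/2|\le k^{1/3}$.

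The coupling to the impurities and the diagonal kinetic term are unchanged. The remaining changes are as follows.

- The repulsion of $|j,k-j\rangle$ is $\frac{U_B}{2}(k^2/2-k)+U_B(j-k/2)^2$. It exceeds the original repulsion by at most $U_Bk^{2/3}$.
- For $k\ge8$ the superposition has at least $k^{1/3}$ terms, and consecutive terms are connected by hopping amplitudes of at least $k/2-k^{1/3}$. The hopping energy on the bond $xw$ is thus at most $-k+Ck^{2/3}$. This bound is trivial for $k<8$.
- All other hopping terms touching $x$, $w$ or $y$ now have zero mean. Originally, each hopping term touching these sites had magnitude at most $C|g|^{2/3}$. This follows from Eqs. (23) and (24), because no bond joins $x$ to $y$.

Averaging over the measurement outcomes with Eqs. (23) and (25), we find
$$\mathcal E(x,w)\le\mathcal E(x,y)-2|g|/U_B+C|g|^{2/3}.\tag{26}$$

For a unit lattice vector $e$, define $|e\rangle=L^{-1}\sum_xc_x^\dagger c_{x+e}^\dagger|\Phi_{x,x+e}\rangle$, where $c^\dagger$ creates a fermionic impurity. The static ground states are unique and positive, so lattice symmetries map them onto each other. Hence $|e\rangle$ has zero total momentum, and a point group element $\mathcal R$ maps it to $|\mathcal Re\rangle$. Anticommutation gives $|{-e}\rangle=-|e\rangle$. The states $|e_1\rangle$ and $|e_2\rangle$ therefore span the representation E.

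One hop never turns a nearest-neighbour pair into another such pair, so
$$E_p\le\langle e|H_2|e\rangle=\mathcal E(x,x+e)+8t_I.$$
Together with Eq. (26) and $-\Delta_a\ge0$, this proves (b). ∎
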